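\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\cP}{\mathcal P}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\us}{\underline s}
\newcommand{\os}{\bar s}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title{Pointwise Adaptive Density Estimation under Polynomial Weak
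Dependence: Exact Rates and Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate at a point, with a risk of order $q$, the marginal density of a
process whose dependence coefficients decay like $r^{-a}$. Bertin and
Klutchnikoff proved an oracle inequality for this problem under sub-geometric
decay. We show that a data-driven selection among medians of block kernel
estimators satisfies the same inequality when $a\ge4+q/2$, and that no estimator
does when $a<4+q/2$. We then characterize, for every $a>0$, all the rates that
can be attained simultaneously over a scale of H\"older balls. This gives the
minimax rates and the exact range of $a$ in which the adaptive rate of the
independent case survives, for $\lambda$-dependent and for strongly mixing
processes. We also find the exact cost of dropping the usual bound on the joint
densities, except at one value of $a$, where only the exponent is determined.
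\end{abstract}

\section{Introduction}

Suppose that we observe a stretch $X_1,\dots,X_n$ of a real process
$\mathbb X=(X_i)_{i\in\Z}$ whose coordinates all have the same density $f$. We
want to recover $f(x_0)$ for a given $x_0\in\R$. For $q>0$, the error of an
estimator $T$ is
\[
R_q(T,f)=\big(\E|T-f(x_0)|^q\big)^{1/q}.
\]
Our aim is to find how much dependence adaptive estimation over H\"older balls
can tolerate, and what the rates become beyond that point.

For independent data and smoothness $s$, the minimax rate is $n^{-s/(2s+1)}$.
When $s$ is unknown it becomes $(\log n/n)^{s/(2s+1)}$
\cite{Lepski,BrownLow,Butucea}.

For dependent data and known $s$, several sufficient conditions for the first
rate are available. With bounded joint densities, strong mixing of order $r^{-a}$
with $a>2$ is enough for the quadratic risk \cite{Bosq}. Ragache and Wintenberger
\cite{RW} treat $\eta$-dependence with $a>3+2/s$ and a range of $q$ depending on
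$a$. Adaptation for integrated risks is studied in \cite{TV,CM,GW,Lerasle,AJ};
in particular Lerasle \cite{Lerasle} allows polynomial $\beta$- and
$\tau$-mixing. The work closest to ours is that of Bertin and Klutchnikoff
\cite{BK}. They introduce a coefficient $\rho_r$ that covers both strong mixing
and $\lambda$-dependence. Assuming $\rho_r\le\fc\exp(-\fd r^b)$ and a bound on
the joint laws of pairs, they prove a pointwise oracle inequality and deduce the
rate $(\log n/n)^{s/(2s+1)}$. A recent extension to regression \cite{BFP} assumes
geometric mixing. We know of no pointwise adaptive result for this problem under
polynomial decay, and of no lower bound showing which decay is needed.

Under polynomial decay, kernel estimators do not have the exponential tails on
which the proof in \cite{BK} rests. We replace them by medians of kernel
estimators computed on separated blocks, and select the bandwidth by the method
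of Goldenshluger and Lepski \cite{GL}. Medians of means were used for mixing data
by Lerasle and Oliveira \cite{LO} and for kernel estimators by Humbert et al.\
\cite{HLMV}. Lovas and Tukora \cite{LT} recently proved deviation bounds for them
under polynomial strong mixing, with an application to kernel density
estimators.

We obtain three kinds of results.
\begin{enumerate}
\item If $\rho_r\le\fc r^{-a}$, the oracle inequality of \cite{BK} can be achieved
if and only if $a\ge4+q/2$. Their adaptive rate can be achieved for all
$s\in(0,\os]$ if and only if
\[
a\ge4+\frac{q\os}{2\os+1}.
\]
One estimator, which uses neither $a$ nor any constant of the model, does both.
\item For every $a>0$ we give necessary and sufficient conditions for a family of
rates, indexed by $s$, to be attained by a single estimator. We do the same for
strong mixing, where the answer is different.
\item The bound on the joint laws cannot be removed, even under geometric mixing.
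We determine the rates without it.
\end{enumerate}

Section~\ref{sec:model} describes the models and Section~\ref{sec:proc} the
data-driven estimator. The results are in Section~\ref{sec:results} and are
proved in Section~\ref{sec:proofs}, using four lemmas established in the
appendix.

\section{Model}\label{sec:model}

\subsection{Assumptions}

Put $V=[x_0-1,x_0+1]$. The following condition is always in force.

\begin{assumption}\label{as:f}
The $X_i$ have a common density $f$, and $f\le\fB$ on $V$.
\end{assumption}

Let $\mathbb G_u$ be the set of bounded functions on $\R^u$ that are Lipschitz
for the $\ell^1$ distance and whose value does not change when a coordinate lying
outside $V$ is moved to another point outside $V$. For $r\ge1$, let $\rho_r$ be
the smallest number such that
\begin{equation}\label{eq:rho}
\big|\Cov\big(g(X_{i_1},\dots,X_{i_u}),\tilde g(X_{j_1},\dots,X_{j_v})\big)\big|
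\le\rho_r\max(\Psi_1,\Psi_2)
\end{equation}
for all $u,v$, all $g\in\mathbb G_u$, $\tilde g\in\mathbb G_v$ and all indices
with $\min_l j_l-\max_l i_l\ge r$. Here $\Psi_1=4\|g\|_\infty\|\tilde g\|_\infty$
and
\[
\Psi_2=u\|\tilde g\|_\infty\Lip(g)+v\|g\|_\infty\Lip(\tilde g)
+uv\Lip(g)\Lip(\tilde g).
\]
The coefficient $\lambda_r$ of \cite{DW} is defined in the same way with $\Psi_2$
alone and all bounded Lipschitz functions. The strong mixing coefficient
$\alpha_r$ is the supremum of $|\Pp(A\cap B)-\Pp(A)\Pp(B)|$ over $j\in\Z$,
$A\in\sigma(X_i:i\le j)$ and $B\in\sigma(X_i:i\ge j+r)$. One has
$\rho_r\le\min(\alpha_r,\lambda_r)$.

\begin{assumption}\label{as:pair}
For $i\ne j$ and Lipschitz functions $g,\tilde g$ supported in $V$,
$|\E g(X_i)\tilde g(X_j)|\le\fC\|g\|_1\|\tilde g\|_1$.
\end{assumption}

We consider five models. All the parameters $\fB,\fC,\fc,\fd,a,b$ are arbitrary
positive numbers.
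\begin{center}
\begin{tabular}{cll}
\toprule
Model & Decay, for all $r\ge1$ & Assumption~\ref{as:pair}\\
\midrule
A & $\rho_r\le\fc r^{-a}$ & imposed\\
B & $\alpha_r\le\fc r^{-a}$ & imposed\\
C & $\alpha_r\le\fc r^{-a}$ & not imposed\\
D & $\rho_r\le\fc r^{-a}$ & not imposed\\
E & $\rho_r\le\fc\exp(-\fd r^b)$ & not imposed\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Comments}

\paragraph{On the coefficient $\rho_r$.}
In \cite{BK} the definition is written for test functions that vanish outside a
cube. It is then applied, in their Lemma~1, to products of centred kernels, which
are only constant outside an interval in each variable. Our class $\mathbb G_u$
is chosen to contain these products. With this reading, the setting of \cite{BK}
is Model~E together with Assumption~\ref{as:pair}, and it is contained in Model~A
for every $a$, with a suitable $\fc$. The interval used in \cite{BK} has radius
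$(\log n)^{-1/q}$; the upper bound of Theorem~\ref{thm:oracle} uses the
assumptions on that interval only.

\paragraph{On Assumption~\ref{as:pair}.}
It holds when the pairs $(X_i,X_j)$ have densities bounded by $\fC$ on $V^2$. It
prevents the process from making long stays in a small neighbourhood of $x_0$ too
often.

\paragraph{On stationarity.}
The upper bounds do not require it. The lower bounds use only strictly stationary
processes. In Model~A these processes satisfy $\lambda_r\le\fc r^{-a}$, so all
our results for Model~A remain true with $\lambda_r$ in place of $\rho_r$.

\section{Estimation procedure}\label{sec:proc}

\subsection{Medians of kernel estimators}

Fix $\os>0$, the largest smoothness to be considered.

\begin{assumption}\label{as:K}
The kernel $K$ is Lipschitz, is supported in $[-1,1]$, has integral $1$, and
satisfies $\int x^jK(x)\,dx=0$ for all integers $1\le j<\os$.
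\end{assumption}

For $G\in\{K,K^2\}$, $h\in(0,1]$ and an interval of integers $I$, put
$G_h=h^{-1}G(\cdot/h)$ and
\[
Y_I(G,h)=\frac1{|I|}\sum_{i\in I}G_h(x_0-X_i).
\]
Let $J$ be an interval of $\nu$ integers and let $1\le k\le\nu/2$. Cut $2k$
consecutive blocks of length $\ell=\lfloor\nu/(2k)\rfloor$ out of $J$, and keep
the first, the third, and so on. Call these blocks $I_1,\dots,I_k$. We denote by
$\Med(G,h,k,J)$ the $\lceil k/2\rceil$-th smallest of the numbers $Y_{I_j}(G,h)$.

\subsection{Bandwidth selection}

We keep the grid of \cite{BK}: $\Hn$ is the set of powers of $2$ between
$h_*=n^{-1}e^{\sqrt{\log n}}$ and $h^*=(\log n)^{-1/q}$. For $h\in\Hn$, put
$k_h=\lceil4q\log_2(1/h)\rceil$, $\ell_h=\lfloor n/(2k_h)\rfloor$ and, with
$J=\{1,\dots,n\}$,
\[
\tilde f_h=\Med(K,h,k_h,J),\qquad \tilde J_h=\Med(K^2,h,k_h,J),\qquad
\widehat M_h=12\sqrt{\frac{\tilde J_h+2}{\ell_hh}} .
\]
Let $\hat h$ minimize $A(h)+\widehat M_h$ over $\Hn$, where
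\[
A(h)=\max_{h'\in\Hn}\big\{|\tilde f_{h\vee h'}-\tilde f_{h'}|
-\widehat M_{h'}-\widehat M_{h\vee h'}\big\}_+ .
\]
Our estimator is $\hat f=\min\{(\tilde f_{\hat h})_+,\log n\}$.

\begin{remark}
The selection rule is that of \cite{GL,BK}, applied to other estimators. The
median is inaccurate only if half of the blocks are. For this reason its
deviations involve the dependence at the lag $\ell_h$, which is at least of order
$n/\log n$, while the shorter lags enter only through a variance.
\end{remark}

\section{Results}\label{sec:results}

We first state the oracle inequality. Put
$B(h)=\max_{h'\in\Hn,\,h'\le h}|K_{h'}\star f(x_0)-f(x_0)|$.

\begin{theorem}\label{thm:oracle}
In Model~A with $a>4$, and in Model~B with $a>2$, we have for $n\ge n_0$
\begin{equation}\label{eq:oracle}
R_q(\hat f,f)\le C\min_{h\in\Hn}\Big\{B(h)+\sqrt{\frac{|\log h|}{nh}}\Big\}+Cr_n,
\end{equation}
where $r_n=n^{-(a-4)/q}$ in Model~A and $r_n=n^{-a/q}(\log n)^{1+(a+1)/q}$ in
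Model~B. The constants $C$ and $n_0$ depend only on $q$, $K$ and the parameters
of the model.

Hence $r_n$ can be omitted if $a\ge4+q/2$ in Model~A, or if $a>\max(2,q/2)$ in
Model~B. If $a<4+q/2$ in Model~A, or if $a<\max(2,q/2)$ in Model~B, no sequence
of estimators satisfies \eqref{eq:oracle} without $r_n$ uniformly over the model.
\end{theorem}

We turn to rates of convergence. Fix $\fL>0$ and let $m_s$ be the largest integer
smaller than $s$. In a given model, $\cP(s)$ denotes the set of processes whose
density satisfies
\[
|f^{(m_s)}(x)-f^{(m_s)}(y)|\le\fL|x-y|^{s-m_s},\qquad x,y\in\R .
\]
Let $S\subset[\us,\os]$ with $\us>0$. A \emph{family of rates} is a sequence of
functions $\psi_n:S\to(0,1]$ with $\sup_S\psi_n\to0$. It is \emph{attainable} if
there are estimators $T_n$ such that
\[
\limsup_{n\to\infty}\ \sup_{s\in S}\ \sup_{\mathbb X\in\cP(s)}
\frac{R_q(T_n,f)}{\psi_n(s)}<\infty .
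\]

The answer involves the number $N(h,t)$ of observations needed to estimate
$K_h\star f(x_0)$ within $t$. For $h,t\in(0,1]$ and $u=h\vee t$, define
$N^\circ(h,t)$ as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
 & $a<1$ & $a=1$ & $a>1$\\
\midrule
$N^\circ_{\rm A}$ & $(h^4t^2)^{-1/a}$ & $h^{-4}t^{-2}\log(e/t)$ & $h^{-4/a}t^{-2}$\\[2pt]
$N^\circ_{\rm B}$ & $(ut)^{-1-1/a}$ & $(ut)^{-2}\log(eu/t)$ & $u^{-2/a}t^{-2}$\\[2pt]
$N^\circ_{\rm C}$ & $(ht)^{-1-1/a}$ & $(ht)^{-2}\log(e/t)$ & $h^{-1-1/a}t^{-2}$\\
\bottomrule
\end{tabular}
\end{center}
Put also $N^\circ_{\rm D}=N^\circ_{\rm A}+N^\circ_{\rm C}$ and
$N^\circ_{\rm E}=h^{-1}t^{-2}\log^{1/b}(e/h)$. In each model, let
\[
N(h,t)=\frac1{ht^2}+N^\circ(h,t),\qquad N_s(t)=N(t^{1/s},t).
\]

\begin{theorem}\label{thm:all}
Consider one of the five models, with $a\ne3$ in Model~D. Let $\psi_n$ be a
family of rates and $\psi_n^*=\inf_S\psi_n$. Then $\psi_n$ is attainable if and
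only if there is a constant $C$ such that, for all large $n$ and all $s\in S$,
\begin{itemize}
\item[\rm(i)] $N_s(\psi_n(s))\,\log\big(e\psi_n(s)/\psi_n^*\big)\le Cn$;
\item[\rm(ii)] $n^{-a}\le C(\psi_n^*)^q$, in Models A, B, C and D;
\item[\rm(iii)] $n^{-a}\psi_n(s)^{q-2-4/s}\le C(\psi_n^*)^q$, in Models A and D.
\end{itemize}
\end{theorem}

Taking a single value of $s$ gives the minimax rates.

\begin{corollary}\label{cor:minimax}
In the setting of Theorem~\ref{thm:all}, let $t_n$ solve $N_s(t_n)=n$. The
minimax risk over $\cP(s)$ is of exact order $t_n+n^{-a/q}$ in Models A to D, and
$((\log n)^{1/b}/n)^{s/(2s+1)}$ in Model~E. For $a>1$, $t_n$ is of order
$n^{-s/(2s+\zeta)}$, where
\[
\zeta_{\rm A}=1\vee\frac4a,\qquad \zeta_{\rm B}=1\vee\frac{2(s\wedge1)}a,\qquad
\zeta_{\rm C}=1+\frac1a,\qquad \zeta_{\rm D}=\Big(1+\frac1a\Big)\vee\frac4a .
\]
\end{corollary}

\begin{corollary}\label{cor:adapt}
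Let $S=[\us,\os]$ with $0<\us<\os$, and $\psi_n(s)=(\log n/n)^{s/(2s+1)}$.
\begin{itemize}
\item[\rm(a)] In Model~A, $\psi_n$ is attainable if and only if
\[
a\ge\max\Big\{4,\ \frac{q\os}{2\os+1}+\Big(\frac{4-(q-2)\us}{2\us+1}\Big)_+\Big\}.
\]
If $a\ge4+q\os/(2\os+1)$, then $\hat f$ has risk $O(\psi_n(s))$ on $\cP(s)$ for
every $s\in(0,\os]$. For smaller $a$, no estimator has this property.
\item[\rm(b)] In Model~B, $\psi_n$ is attainable if and only if
$a\ge\max\{2(\os\wedge1),\ q\os/(2\os+1)\}$.
\item[\rm(c)] In Models C, D and E, $\psi_n$ is never attainable. In Model~E the
family $((\log n)^{1+1/b}/n)^{s/(2s+1)}$ is attainable. An attainable family
whose value at $\os$ is at most $n^{-\os/(2\os+1)+o(1)}$ is at least of this order
at each $s<\os$.
\end{itemize}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Condition (i) is the usual price of pointwise adaptation, with a modified
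sample complexity. Condition (ii) appears because, with probability of order
$n^{-a}$, the whole sample may be drawn from another density. Condition (iii) is
specific to Lipschitz test functions. A bump of height $t$ and width $h$ moves
the law by only $th^2$ in Wasserstein distance, so it may be present throughout
the sample with probability of order $n^{-a}/(th^2)^2$.
\item Adaptation needs faster decay than estimation with known $s$. Take $q=2$
and $\os=2$ in Model~A. Each rate $n^{-s/(2s+1)}$ is attained as soon as $a\ge4$,
but adaptation over $(0,2]$ requires $a\ge24/5$.
\item For $a<3$, Models A and D have the same attainable rates, so
Assumption~\ref{as:pair} brings nothing. For $a>3$ it improves $t_n$.
\item The estimators used for Theorem~\ref{thm:all} depend on the parameters of
the model, unlike $\hat f$. Two boundary cases remain open. One is
$a=\max(2,q/2)$ in Model~B for Theorem~\ref{thm:oracle}. The other is $a=3$ in
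Model~D. There (i)--(iii) are still necessary, and comparison with $a<3$ gives the
minimax rate up to a factor $n^\varepsilon$ for every $\varepsilon>0$.
\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Basic notation}

The letters $c,C$ denote positive constants that may change from line to line.
They depend only on $q,K,\fL,\us,\os$, the parameters of the model and the
constants appearing in the hypotheses. We write $f_h=K_h\star f(x_0)$ and
$J_h=(K^2)_h\star f(x_0)\le\fB\|K\|_2^2$. By Taylor's formula,
\begin{equation}\label{eq:bias}
|f_h-f(x_0)|\le\fL\|K\|_1h^s\qquad\text{on }\cP(s),\ s\le\os .
\end{equation}
For $g\in\mathbb G_u$, put $\langle g\rangle=\|g\|_\infty+u\Lip(g)$. With the
indices as in \eqref{eq:rho},
\begin{equation}\label{eq:cov}
|\Cov(g,\tilde g)|\le4\min\big\{\alpha_r\|g\|_\infty\|\tilde g\|_\infty,\
\rho_r\langle g\rangle\langle\tilde g\rangle\big\}.
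\end{equation}
Under Assumption~\ref{as:pair}, $|\Cov(G_h(x_0-X_i),G_h(x_0-X_j))|\le C$ for
$i\neq j$. Hence, for $|I|=\ell$, with $d=4$ in Model~A and $d=2$ in Model~B,
\begin{equation}\label{eq:var}
\Var Y_I(G,h)\le\frac{(G^2)_h\star f(x_0)}{\ell h}
+\frac C\ell\sum_{r=1}^{\ell}\min(1,r^{-a}h^{-d}).
\end{equation}
For $0<v\le w\le1$, with the convention $0^{-a}=\infty$, comparison with an
integral gives
\begin{equation}\label{eq:sigma}
\Sigma(w,v):=\sum_{0\le r<v^{-1/a}}\min(w,r^{-a})\asymp
\begin{cases}v^{1-1/a},&a<1,\\ \log(ew/v),&a=1,\\ w^{1-1/a},&a>1.\end{cases}
\end{equation}
Thus $N^\circ_{\rm B}\asymp\Sigma(u^2,ut)/(ut)^2$ and
$N^\circ_{\rm C}\asymp\Sigma(h,ht)/(ht)^2$. Finally, the definitions show that for
$s\in[\us,\os]$,
\begin{equation}\label{eq:mono}
t\mapsto t^2N_s(t)\ \text{is nonincreasing},\qquad N_s(t/2)\le CN_s(t).
\end{equation}

\subsection{Auxiliary results}

The first lemma controls the median. The number of blocks does not multiply the
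dependence term. Under strong mixing, a similar deviation bound is proved in
\cite{LT}.

\begin{lemma}\label{lem:med}
Take $G,h,k,J,\nu,\ell$ as in Section~\ref{sec:proc}. Let $t>0$,
$\mu=G_h\star f(x_0)$ and $L=1+h^{-2}t^{-1}$. Suppose that
$\Pp(|Y_{I_j}(G,h)-\mu|>t/2)\le p$ for every $j$. Then there is a
$[0,1]$-valued function $\chi\in\mathbb G_\nu$ of $(X_i)_{i\in J}$, equal to $1$
when $|\Med(G,h,k,J)-\mu|\ge t$, such that
\[
\langle\chi\rangle\le CL,\qquad
\E\chi\le(4ep)^{k/4}+C\min(\alpha_\ell,\rho_\ell L^2).
\]
\end{lemma}

The second lemma is a substitute for Assumption~\ref{as:pair} in Model~D.

\begin{lemma}\label{lem:visits}
In Model~D with $a\ne3$, let $h\in(0,1]$ and $M=\lceil h^{-4/a}\rceil$. For every
interval of integers $I$,
\[
\sum_{i,j\in I,\ |i-j|<M}\Pp\big(|X_i-x_0|\le h,\ |X_j-x_0|\le h\big)
\le C(|I|+M)\big(h^{1-1/a}+h^{2-4/a}\big).
\]
\end{lemma}

The last two lemmas show that $N$ is the right sample size.

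\begin{lemma}\label{lem:block}
In each model, with $a\neq3$ in Model~D, and for each $C_0>0$, there is $C_1$
such that $\E|Y_I(K,h)-f_h|\le C_1t$ whenever $h,t\in(0,1]$ and
$|I|\ge N(h,t)/C_0$.
\end{lemma}

\begin{lemma}\label{lem:lower}
In each model there are $c,C>0$ and a density $f_0$, constant on $V$, with the
following property. Let $s\in(0,\os]$, $t\in(0,1]$, and let $T$ be an estimator
with $\sup_{\cP(s)}R_q(T,f)\le ct$. Then some process with marginal density
$f_0$, belonging to $\cP(s')$ for all $s'\le\os$, satisfies
\[
R_q^q(T,f_0)\ge ct^q\big(e^{-Cn/N_s(t)}+\pi\big).
\]
Here $\pi=\min(1,n^{-a}t^{-2-4/s})$ in Models A and D, $\pi=n^{-a}$ in Models B
and C, and $\pi=0$ in Model~E.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:oracle}}

Throughout, $n$ is large. Note that $\ell_h\ge cn/|\log h|$ and
$\min_{\Hn}\ell_hh\to\infty$.

\step{Step 1.} The last term of \eqref{eq:var} is at most
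$Ch^{1-d/a}/(\ell h)$. Since $a>d$ and $h^*\to0$, blocks of length $\ell_h$
satisfy
\[
\Var Y_I(K,h)\le\frac{J_h+1}{\ell_hh},\qquad \Var Y_I(K^2,h)\le\frac C{\ell_hh}.
\]
Put $t_h=12\sqrt{(J_h+1)/(\ell_hh)}$. Put $\Delta_h=\ell_h^{1-a}h^{-3}$ in
Model~A and $\Delta_h=\ell_h^{-a}$ in Model~B. For $t\ge(\ell_hh)^{-1/2}$, the
dependence term of Lemma~\ref{lem:med} is at most $C\Delta_h$. For $x\ge1$, we
apply this lemma with $t=xt_h$ and, by Chebyshev's inequality, $p=1/(36x^2)$:
\begin{equation}\label{eq:dev}
\Pp(|\tilde f_h-f_h|\ge xt_h)\le(2x^2)^{-k_h/4}+C\Delta_h
\le h^qx^{-2q}+C\Delta_h .
\end{equation}
With $G=K^2$ and $t=1$, the lemma gives
\begin{equation}\label{eq:devJ}
\Pp(|\tilde J_h-J_h|\ge1)\le\big(C/(\ell_hh)\big)^{k_h/4}+C\Delta_h
\le n^{-q}+C\Delta_h .
\end{equation}
Indeed, if $h<n^{-1/2}$, the base is at most $1/4$ and $4^{-k_h/4}\le h^{2q}$.
Otherwise the base is at most $n^{-1/3}$, and $k_h/4\ge3q$.

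\step{Step 2.} Fix $h\in\Hn$ and put
$T^*=\max_{h'}\{|\tilde f_{h'}-f_{h'}|-\widehat M_{h'}\}_+$. Considering the cases
$\hat h\le h$ and $\hat h>h$, we get
\[
|\tilde f_{\hat h}-\tilde f_h|\le A(h)+\widehat M_h+A(\hat h)+\widehat M_{\hat h}
\le2\big(A(h)+\widehat M_h\big).
\]
Moreover $A(h)\le2B(h)+2T^*$ and $|\tilde f_h-f(x_0)|\le B(h)+\widehat M_h+T^*$.
Since $0\le f(x_0)\le\log n$, it follows that
\begin{equation}\label{eq:GL}
|\hat f-f(x_0)|\le\min\big\{\log n,\ 5B(h)+3\widehat M_h+5T^*\big\}.
\end{equation}

\step{Step 3.} Let $\mathcal A$ be the event that $|\tilde J_h-J_h|<1$ for all
$h\in\Hn$. On $\mathcal A$ we have
$t_h\le\widehat M_h\le C\sqrt{|\log h|/(nh)}$ for all $h$. Hence
$T^*\le\max_hT_h$ there, where
$T_h=|\tilde f_h-f_h|\mathbf 1_{\{|\tilde f_h-f_h|\ge t_h\}}$. Summing
\eqref{eq:dev} over the values $x=2^j\ge1$ with $xt_h\le\log n$ gives
\[
\E(T_h\wedge\log n)^q\le\sum_x(2xt_h)^q\big(h^qx^{-2q}+C\Delta_h\big)
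\le Ct_h^qh^q+C(\log n)^q\Delta_h .
\]
Now $\sum_ht_h^qh^q\le Cn^{-q/2}\sum_h(h|\log h|)^{q/2}\le Cn^{-q/2}$. With
\eqref{eq:devJ} and \eqref{eq:GL}, we obtain for each $h\in\Hn$
\[
R_q^q(\hat f,f)\le CB(h)^q+C\Big(\frac{|\log h|}{nh}\Big)^{q/2}+Cn^{-q/2}
+C(\log n)^q\sum_{h'\in\Hn}\Delta_{h'} .
\]
The third term is absorbed by the second. In Model~A the last term is at most
$C(\log n)^{q+a-1}n^{1-a}h_*^{-3}\le Cn^{4-a}$. In Model~B it is at most
$C(\log n)^{q+a+1}n^{-a}$. This proves \eqref{eq:oracle}. The remainder can be
omitted whenever $r_n\le Cn^{-1/2}$.

\step{Step 4.} Suppose that some estimators satisfy \eqref{eq:oracle} without
$r_n$. Assumption~\ref{as:K} always holds with $\os=1$, so we may take $\os=1$
here. By \eqref{eq:bias}, their risk on $\cP(s)$ is $O((\log n/n)^{s/(2s+1)})$ for
$s\le1$. When the marginal density is $f_0$, we have $B(h)=0$ and their risk is at
most $n^{-1/2+o(1)}$. We apply Lemma~\ref{lem:lower}.

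In Model~A, take $t=C(\log n/n)^{s/(2s+1)}$. Since $t$ exceeds $n^{-1/2}$ by a
power of $n$, we must have $n^{-a}t^{q-2-4/s}\le n^{-q/2+o(1)}$. That is,
$a\ge q/2+(4+2s-qs)/(2s+1)$. Letting $s\to0$ gives $a\ge4+q/2$.

In Model~B, the choice $t=1$ gives $a\ge q/2$. If $a<2$, take $s=1$ and
$t=C(\log n/n)^{1/3}$. Then $n/N_1(t)\to0$, so the risk at $f_0$ is at least $ct$,
a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:all}}

We drop the index $n$ from $\psi_n$ and $\psi_n^*$.

\step{Step 1: necessity.} Suppose that the risk on $\cP(s)$ is at most
$C_0\psi(s)$ for all $s\in S$. The process given by Lemma~\ref{lem:lower} lies in
all these classes, so its risk is at most $C_0\psi^*$. Hence there is $C_1\geq1$
such that
\[
e^{-Cn/N_s(t)}+\pi\le(C_1\psi^*/t)^q\qquad\text{for }s\in S,\ \
C_1\psi(s)\le t\le1 .
\]
The choice $t=1$ gives (ii). For $t=eC_1\psi(s)$, the right-hand side is
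$(e\psi(s)/\psi^*)^{-q}<1$. The exponential term and \eqref{eq:mono} then give
(i), and the term $\pi$ gives (iii).

\step{Step 2: one estimator for each accuracy.} Assume (i)--(iii). Since
$N_s(t)\ge t^{-2-1/s}$, condition (i) implies $\psi^*\ge cn^{-1/2}$ and
$\psi(s)^{-2-4/s}\le Cn^4$. In Model~E, the bound $\rho_r\le Cr^{-a}$ and
conditions (ii) and (iii) therefore hold with $a=4+q/2$, and we use this value of
$a$ below.

Let $\mathcal T$ be the set of powers of $2$ in $(\psi^*,1]$. For
$t\in\mathcal T$, choose $s_t\in S$ with $\psi(s_t)\le t$ such that
$h_t=t^{1/s_t}$ satisfies
\begin{equation}\label{eq:ht}
h_t\le2t^{1/s}\quad\text{for every }s\in S\text{ with }\psi(s)\le t .
\end{equation}
Put $k_t=\lceil4q\log_2(t/\psi^*)\rceil$, so that $1\le k_t\le C\log n$. We have
$k_t\le C(t/\psi(s_t))\log(e\psi(s_t)/\psi^*)$, so (i) and \eqref{eq:mono} give
\begin{equation}\label{eq:kN}
k_tN(h_t,t)\le Cn .
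\end{equation}
Put $w_t=h_t^2t$ in Models A, D and E, and $w_t=1$ in Models B and C. Then
\begin{equation}\label{eq:w}
n^{-a}t^qw_t^{-2}\le C(\psi^*)^q .
\end{equation}
In Models B and C this follows from (ii). In the other models it follows from
(ii) and (iii), because $x\mapsto x^{q-2-4/s_t}$ is monotone on $[\psi(s_t),1]$.

Let $\nu=\lfloor n/5\rfloor$, and let $J^1,J^2,J^3$ be the first, third and fifth
intervals of $\nu$ indices in $\{1,\dots,n\}$. Define $F_t$ as the median of the
three numbers $\Med(K,h_t,k_t,J^l)$.

\step{Step 3: the largest accuracy that fails.} By \eqref{eq:kN},
Lemma~\ref{lem:block} applies to the blocks. By Markov's inequality, there is a
constant $\Lambda\ge1$ such that Lemma~\ref{lem:med} applies on each $J^l$ with
threshold $\Lambda t$ and $p=1/32$. It provides functions $\chi_{t,l}$. The blocks
have length at least $cn/k_t$, so \eqref{eq:w} gives
\[
\E\chi_{t,l}\le2^{-k_t/4}+Ck_t^an^{-a}w_t^{-2}\le Ck_t^a(\psi^*/t)^q .
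\]
Put $D_l=\max_{t\in\mathcal T}t^{q/2}\chi_{t,l}\in[0,1]$. Then
\[
\E D_l\le C(\psi^*)^{q/2}\sum_{t\in\mathcal T}k_t^a(\psi^*/t)^{q/2}
\le C(\psi^*)^{q/2}.
\]
In Models A, D and E we have $\langle D_l\rangle\le C\max_tt^{q/2}/w_t$. In every
model, \eqref{eq:cov} and \eqref{eq:w} therefore give
$|\Cov(D_l,D_{l'})|\le C(\psi^*)^q$ for $l\ne l'$.

Let $\tau$ be the largest $t\in\mathcal T$ with $|F_t-f_{h_t}|\ge\Lambda t$, and
let $\tau=0$ if there is none. If $\tau>0$, at least two of the three numbers
$\chi_{\tau,l}$ equal $1$. Thus $\tau^q\le D_1D_2+D_1D_3+D_2D_3$, and
\begin{equation}\label{eq:tau}
\E\tau^q\le C(\psi^*)^q .
\end{equation}

\step{Step 4: aggregation.} We intersect intervals, as in \cite{GN}. Put
$\Lambda'=\Lambda+2^{\os}\fL\|K\|_1$ and
\[
Q_t=[0,\fB]\cap\bigcap_{t'\in\mathcal T,\ t'\ge t}
[F_{t'}-\Lambda't',\,F_{t'}+\Lambda't'] .
\]
Let $T_n=\min Q_t$ for the smallest $t\in\mathcal T$ such that
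$Q_t\ne\emptyset$, and $T_n=0$ if there is no such $t$.

Take a process in $\cP(s)$ and put $z=\max(\tau,\psi(s))$. If $z=1$, the error is
at most $\fB z$. Otherwise let $t_0\le2z$ be the smallest element of $\mathcal T$
larger than $z$. By \eqref{eq:bias}, \eqref{eq:ht} and the definition of $\tau$,
we have $f(x_0)\in Q_{t_0}$. Then $T_n\in Q_{t_0}$ too, and
$|T_n-f(x_0)|\le4\Lambda'z$. By \eqref{eq:tau}, $R_q(T_n,f)\le C\psi(s)$.\qed

\subsection{Proofs of the corollaries}

Take first $S=\{s\}$. By \eqref{eq:mono}, (i) means $\psi_n\ge ct_n$, while (ii)
means $\psi_n\ge cn^{-a/q}$. In Models A and D, (iii) follows from (i) because
$N_s(t)\ge t^{-(2+4/s)/a}$. Applying Theorem~\ref{thm:all} to the announced rate,
and then to the minimax risk itself, proves Corollary~\ref{cor:minimax}.

For Corollary~\ref{cor:adapt}, condition (i) holds if $N_s(t)\le Ct^{-2-1/s}$
uniformly on $S$. This is the case in Model~A for $a\ge4$ and in Model~B for
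$a\ge2(\os\wedge1)$. For smaller $a$, and in Model~C, $N_{\os}(t)$ exceeds
$t^{-2-1/\os}$ by a power of $1/t$, and (i) fails. Model~D contains Model~C.
Condition (ii) means $a\ge y$, where $y=q\os/(2\os+1)$. Condition (iii) reads
\[
n^{-a}\le C(\log n/n)^{y+x(s)},\qquad x(s)=\frac{4-(q-2)s}{2s+1}.
\]
As $x$ is decreasing, it means $a\ge y+x(\us)$. This gives the two thresholds.
The claim on $\hat f$ follows from \eqref{eq:oracle} and \eqref{eq:bias} with
$h\asymp(\log n/n)^{1/(2s+1)}$, and its converse by letting $\us\to0$.

In Model~E, $N_s(t)\asymp t^{-2-1/s}\log^{1/b}(e/t)$, so the family in (c)
satisfies (i). For an attainable family $\psi_n'$ as in (c) and $s<\os$,
condition (i) first gives $\psi'_n(s)\ge cn^{-s/(2s+1)}$. The logarithm in (i) is
then at least $c\log n$. Hence $N_s(\psi_n'(s))\le Cn/\log n$, which is the
claim.\qed

\appendix

\section{Proof of Lemma~\ref{lem:med}}

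Put $U_j=\min\{1,(2|Y_{I_j}(G,h)-\mu|/t-1)_+\}$ and $\bar U=k^{-1}\sum_jU_j$. Then
$\E U_j\le p$, and $\Lip(U_j)\le C/(\ell h^2t)$. Fix a smooth function
$\Phi:\R\to[0,1]$, supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$. Let
$\chi=\Phi(\bar U)$. If the median differs from $\mu$ by at least $t$, then at
least half of the $U_j$ equal $1$, so $\chi=1$. As $\nu\le4k\ell$, we also have
$\langle\chi\rangle\le CL$.

Let $\bar U^*$ be the average of independent variables with the same laws as the
$U_j$. Chernoff's bound gives
$\E\Phi(\bar U^*)\le\Pp(\bar U^*\ge1/4)\le(4ep)^{k/4}$. We compare $\bar U$ with
$\bar U^*$ by the classical telescoping of characteristic functions (see for
instance \cite{BDLR}). For $\omega\in\R$,
\[
|\E e^{i\omega\bar U}-\E e^{i\omega\bar U^*}|\le\sum_{j=2}^k|\Cov(g_j,\tilde g_j)|,
\qquad g_j=e^{i\omega(U_1+\dots+U_{j-1})/k},\quad \tilde g_j=e^{i\omega U_j/k}-1,
\]
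where the covariance is taken without conjugation. We have
\[
\|g_j\|_\infty\le1,\quad \langle g_j\rangle\le C(1+|\omega|)L,\quad
\|\tilde g_j\|_\infty\le|\omega|/k,\quad \langle\tilde g_j\rangle\le C|\omega|L/k .
\]
The blocks are at distance at least $\ell$ from each other. By \eqref{eq:cov},
applied to real and imaginary parts, the sum is at most
$C(1+\omega^2)\min(\alpha_\ell,\rho_\ell L^2)$. Integrating against the Fourier
transform of $\Phi$ concludes the proof.\qed

\section{Proof of Lemma~\ref{lem:visits}}

We may assume that $h$ is small, since otherwise $M\le C$. Let $S_I(h)$ count the
\emph{visits} in $I$, that is, the $i\in I$ with $|X_i-x_0|\le h$. For $H\le1/2$,
put
\[
\bar S_I(H)=\sum_{i\in I}\min\{1,(2-|X_i-x_0|/H)_+\}.
\]
Then $S_I(H)\le\bar S_I(H)\le S_I(2H)$, $\E\bar S_I(H)\le4\fB|I|H$ and
$\Lip\bar S_I(H)\le1/H$. If $a>1$, \eqref{eq:cov} gives
$\Var\bar S_I(H)\le C|I|H^{-2}$.

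\step{Step 1: a tail bound.} Fix $\delta\in(0,1/10]$, an integer
$P\ge2/\delta$, and an integer $k$ with $k^\delta\ge4P$. Constants may depend on
them. Put $\gamma_0=\min\{1/2,1/(16\fB)\}$. Let $|I|=m$, and suppose that
\begin{equation}\label{eq:tailcond}
0<\gamma\le\gamma_0,\qquad x\ge(km)^\delta,\qquad h\le\gamma x/(2km).
\end{equation}
We claim that
\begin{equation}\label{eq:tail}
\Pp(S_I(h)>x)\le
\begin{cases}
C\gamma^P+C\gamma^{-2}m^{4-a}x^{-4},&6\delta<3-a,\\[2pt]
C\min(\gamma,m^3\gamma^{-2}x^{-4})^P+C\gamma^{-2}m^{1+2(a+3)\delta}x^{-1-a},&a>3.
\end{cases}
\end{equation}

We may assume that $x\le m$. Enlarge $I$ to an interval of length $k^{j_0}<km$,
and divide it repeatedly into $k$ equal children. Call an interval of generation
$j$ \emph{heavy} if it contains more than $x_j=xk^{-\delta j}$ visits. Singletons
are not heavy, since $x_{j_0}\ge1$. So if $S_I(h)>x$, some heavy interval, of
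generation $j<j_0$, has no heavy child. Its children have length
$m_j=k^{j_0-j-1}$. Those with at most $y_j=x_j/(2k)$ visits account for at most
$x_j/2$ visits, and each of the others has at most $x_j/(4P)$. Hence more than
$2P$ children have more than $y_j$ visits. In particular $m_j>y_j$, and $P$ of
these children are pairwise non-adjacent.

For such a $j$, put $\gamma_j=\gamma k^{-\delta j}$ and $H_j=\gamma_jy_j/m_j$.
Then $h\le H_j\le1/2$ by \eqref{eq:tailcond}. To a child $I'$ we attach
\[
U=\min\{1,(2\bar S_{I'}(H_j)/y_j-1)_+\}.
\]
It equals $1$ if $I'$ has more than $y_j$ visits, and
$\langle U\rangle\le Cm_j^2/(\gamma_jy_j^2)$. Since
$\E\bar S_{I'}(H_j)\le4\fB\gamma_jy_j\le y_j/4$, Markov's inequality gives
$\E U\le C\gamma_j$. If $a>3$, Chebyshev's inequality also gives
\[
\E U\le Cm_j^3\gamma_j^{-2}y_j^{-4}\le Ck^{-\delta j}m^3\gamma^{-2}x^{-4}.
\]
Thus $\E U\le Ck^{-\delta j}p$, with $p=\gamma$ if $a<3$ and
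$p=\min(\gamma,m^3\gamma^{-2}x^{-4})$ if $a>3$.

We apply \eqref{eq:cov} $P-1$ times to the product of the variables $U$. The
probability that $P$ given non-adjacent children all have more than $y_j$ visits
is at most $Ck^{-2j}p^P+Cm_j^{4-a}\gamma_j^{-2}y_j^{-4}$. There are at most
$k^{j+P}$ choices in generation $j$. Therefore
\[
\Pp(S_I(h)>x)\le Cp^P+C\gamma^{-2}m^{4-a}x^{-4}\sum_{j:\,m_j>y_j}k^{j(a-3+6\delta)} .
\]
The sum is bounded if $6\delta<3-a$. If $a>3$, note that $m_j>y_j$ implies
$k^{j(1-\delta)}\le Cm/x$, so the sum is at most $C(m/x)^{a-3}m^{2(a+3)\delta}$.
This proves \eqref{eq:tail}.

\step{Step 2: the case $a<3$.} Take $6\delta<3-a$, $m=2M$, $x=RMh$ and
$\gamma=R^{-1/2}$. Since $Mh\ge M^{1/4}$, \eqref{eq:tailcond} holds for all $R$
larger than a constant. As $M^{-a}\le h^4$, \eqref{eq:tail} bounds the probability
by $CR^{-3}$. Hence $\E S_{I'}(h)^2\le C(Mh)^2$ for every interval $I'$ of length
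$2M$. The pairs in the lemma are covered by $C(|I|+M)/M$ such intervals, and
$Mh^2\le2h^{2-4/a}$. The result follows.

\step{Step 3: the case $a>3$.} Put $m_*=h^{-1/a}$. Choose $\eta\in(0,1/6]$ and
$\delta$ so small that
\[
\varepsilon:=3(a+2)\eta+8(a+3)\delta\le(a-3)/2,
\]
and take $P\ge\max(2/\delta,10a/\eta)$. The lags smaller than
$2\lceil m_*\rceil$ contribute at most $C|I|m_*h=C|I|h^{1-1/a}$. Every other lag
lies in $[2m,4m)$ for some $m=2^j\lceil m_*\rceil\le m_*^4$. The pairs with such a
lag are covered by $C(|I|+M)/m$ products $I'\times I''$ of intervals of length
$m$ at distance at least $m$. It is therefore enough to bound
$m^{-1}\E[S_{I'}(h)S_{I''}(h)]$ by quantities whose sum over $m$ is at most
$Cm_*^{1-a}=Ch^{1-1/a}$.

Put $\varrho=m/m_*\in[1,m_*^3]$ and
\[
y=m_*\varrho^{-\eta},\qquad \gamma=\gamma_0\varrho^{-\eta},\qquad
H=\frac{\gamma y}{4km}=\frac{\gamma_0}{4k}\varrho^{-1-2\eta}.
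\]
For small $h$ we have $H\ge h$ and $y\ge(km)^\delta$. Let
$W'=(\bar S_{I'}(H)-y)_+$, and define $W''$ in the same way. Then
$\langle W'\rangle\le2m/H$ and
\[
S_{I'}(h)S_{I''}(h)\le y\big(S_{I'}(h)+S_{I''}(h)\big)+W'W''.
\]
By \eqref{eq:cov},
\[
m^{-1}\E[S_{I'}(h)S_{I''}(h)]\le
Cm_*^{1-a}\big(\varrho^{-\eta}+\varrho^{3-a+4\eta}\big)+m^{-1}\E W'\,\E W'' .
\]
The first term has the required sum. For the second, observe that
$\min(\gamma,m^3\gamma^{-2}y^{-4})\le Cm_*^{-\eta/10}$: use the first entry if
$\varrho\ge m_*^{1/10}$, and otherwise the second, which equals
$Cm_*^{-1}\varrho^{3+6\eta}$. Applying \eqref{eq:tail} with $2H$ in place of $h$,
we get
\[
\E W'\le\int_y^m\Pp(S_{I'}(2H)>x)\,dx
\le Cm\,m_*^{-a}+C\gamma^{-2}m^{1+2(a+3)\delta}y^{-a}
\le Cm\,m_*^{-a+\varepsilon}.
\]
The same holds for $W''$. The terms $m^{-1}\E W'\,\E W''$ thus have sum at most
$Cm_*^{4-2a+2\varepsilon}\le Cm_*^{1-a}$.\qed

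\section{Proof of Lemma~\ref{lem:block}}

Write $\ell=|I|$ and $Y=Y_I(K,h)$.

\step{Models A, D and E.} We show that $\Var Y\le Ct^2$. In Model~A, the last term
of \eqref{eq:var} is at most
\[
C\ell^{-a}h^{-4}\ \ (a<1),\qquad C\frac{\log(e+\ell h^4)}{\ell h^4}\ \ (a=1),
\qquad C\frac{h^{-4/a}}\ell\ \ (a>1).
\]
These bounds decrease with $\ell$ and are at most $Ct^2$ at
$\ell=N^\circ_{\rm A}/C_0$. The first term of \eqref{eq:var} is at most
$C/(\ell h)\le Ct^2$.

In Model~D we have $\ell\ge cM$, where $M=\lceil h^{-4/a}\rceil$. The lags
$r\ge M$ are treated as in Model~A, since only \eqref{eq:cov} is used for them. By
Lemma~\ref{lem:visits}, the other lags contribute at most
$C(h^{-1-1/a}+h^{-4/a})/\ell\le Ct^2N^\circ_{\rm D}/\ell$.

In Model~E, the covariance at lag $r$ is at most
$C\min\{h^{-1},h^{-4}\exp(-\fd r^b)\}$. Splitting the sum at
$r=(6\fd^{-1}\log(e/h))^{1/b}$ gives $\Var Y\le Ct^2N^\circ_{\rm E}/\ell$.

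\step{Model C, and Model B with $t\le h$.} Put $\xi_i=hK_h(x_0-X_i)-hf_h$, so that
$|\xi_i|\le C$ and $\E\xi_i^2\le Ch$. For $r\ge1$ we have
$|\E\xi_i\xi_{i+r}|\le C\min(w,r^{-a})$, with $w=h$ in Model~C and $w=h^2$ in
Model~B. Let $M=\lceil(ht)^{-1/a}\rceil$ and
$\zeta_i=\E(\xi_i\mid X_j,\ j\le i-M)$. Then $|\zeta_i|\le C$ and
\[
\E|\zeta_i|=\Cov(\xi_i,\operatorname{sign}\zeta_i)\le C\alpha_M\le Cht .
\]
The variables $d_i=\xi_i-\zeta_i$ are orthogonal at lags $r\ge M$. At smaller
lags, $|\E d_id_{i+r}|\le|\E\xi_i\xi_{i+r}|+Cht$, and $ht\le\min(w,r^{-a})$. Hence
$\E(\sum_{i\in I}d_i)^2\le C\ell(h+\Sigma(w,ht))$. By \eqref{eq:sigma},
\[
\E|Y-f_h|\le Ct+C\Big(\frac{h+\Sigma(w,ht)}{\ell h^2}\Big)^{1/2}\le Ct .
\]

\step{Model B with $t>h$.} Put $M=\lceil t^{-2/a}+h^{-1}\rceil$, so that
$\ell\ge cM/t^2$. Cut $I$ into at most $C\ell/M$ consecutive blocks of length $M$,
the last one possibly shorter. Let $W_j$ be the sum of the $\xi_i$ over block $j$.
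By Assumption~\ref{as:pair}, $\E W_j^2\le C(Mh+M^2h^2)\le CM^2h^2$. Let $\zeta_j$
be the conditional expectation of $W_j$ given the observations that precede
block $j$ by more than $M$. Davydov's inequality \cite{Davydov} states that
$|\Cov(W,Z)|\le C\alpha^{1/2}\|W\|_2\|Z\|_\infty$, where $\alpha$ is the strong
mixing coefficient between $W$ and $Z$. It gives
$\E|\zeta_j|\le C\alpha_M^{1/2}Mh\le CtMh$. The variables $W_j-\zeta_j$ have
$L^2$ norm at most $CMh$ and are orthogonal when their indices differ by at least
$2$. Therefore $\E|Y-f_h|\le Ct+C\sqrt{M/\ell}\le Ct$.\qed

\section{Proof of Lemma~\ref{lem:lower}}

Model~D contains Models A and C, so it suffices to treat the other four. Put
$h=t^{1/s}$. Below, $\eta$ is a small constant depending only on the fixed
parameters.

\step{Step 1: two-point reduction.} We use the two-point argument of
\cite{Lepski,BrownLow}. Let $\Pp_0$ have marginal density $f_0$, and let
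$\Pp_1\in\cP(s)$ have a marginal density equal to $f_0(x_0)+\delta$ at $x_0$,
where $\delta\ge\eta^2t/(2e)$. If the constant $c$ of the lemma is small enough,
Markov's inequality shows that $\Omega=\{|T-f_0(x_0)|\ge\delta/2\}$ satisfies
$\Pp_1(\Omega)\ge1/2$. Under $\Pp_0$ we have
$R_q^q(T,f_0)\ge(\delta/2)^q\Pp_0(\Omega)$. Let $\KL$ be the Kullback--Leibler
divergence of $\Pp_1$ from $\Pp_0$ on $(X_1,\dots,X_n)$. The inequality
$\KL\ge\Pp_1(\Omega)\log(1/\Pp_0(\Omega))-\log2$ gives
$\Pp_0(\Omega)\ge\frac14e^{-2\KL}$. It is therefore enough to construct three
pairs, for which respectively
\begin{equation}\label{eq:three}
\KL\le Cnht^2,\qquad \KL\le1+Cn/N^\circ(h,t),\qquad
\Pp_0\ge c\pi\Pp_1\ \text{ on }(X_1,\dots,X_n).
\end{equation}

Let $f_0=\beta F(\beta(\cdot-x_0))$, where $F$ is a smooth compactly supported
density equal to $1$ on $[-1/4,1/4]$. We fix $\beta$ so small that $f_0=\beta$ on
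$[x_0-3,x_0+3]$, $\beta\le\fB/2$, $\beta^2\le\fC/4$, and the H\"older constants of
$f_0$ of all orders up to $\os$ are at most $\fL/2$. Let $\phi^0,\phi^+$ be smooth
functions supported in $[-1,1]$, bounded by $1$ and equal to $1$ at $0$, with
$\int\phi^0=0$ and $\phi^+\ge0$. Put
\[
\varphi^0(x)=\phi^0\Big(\frac{x-x_0}h\Big),\qquad
\varphi^+(x)=\phi^+\Big(\frac{x-x_0}h\Big)-h\phi^+(x-x_0-2).
\]
Both functions have integral $0$, value $1$ at $x_0$, and H\"older constant of
order $s$ at most $Ch^{-s}=C/t$. So, for $\varphi\in\{\varphi^0,\varphi^+\}$ and
$0\le\delta\le\eta t$, the function $f_0+\delta\varphi$ is a density satisfying
Assumption~\ref{as:f} and the H\"older condition of order $s$. Independent
sequences with densities $f_0$ and $f_0+\eta t\varphi^0$ form the first pair in
\eqref{eq:three}.

\step{Step 2: a hidden two-state process.} Let
$1\ge c_0\ge\dots\ge c_{M-1}>0$, and $c_r=0$ for $r\ge M$. For $i\in\Z$ and
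$1\le m\le M$, place independently a Poisson number of copies of the interval
$\{i,\dots,i+m-1\}$, with mean $\nu_m=\eta(c_{m-1}-c_m)/m$. Let $Z_i=1$ if $i$ is
covered by some interval, and $Z_i=0$ otherwise. (This is the busy indicator of an
$M/G/\infty$ queue.) Then $p:=\Pp(Z_i=1)=1-e^{-\eta c_0}$. Given the intervals, draw
the $X_i$ independently with densities $G_{Z_i}$, where
\[
G_z=f_0+\eta\kappa(z-p)\varphi,\qquad z\in\{0,1\}.
\]
These are densities if $\varphi=\varphi^0$ and $\kappa\le1$, or if
$\varphi=\varphi^+$ and $\kappa\max(c_0,h)\le1$. The resulting law $\Pp_0$ is
stationary, with marginal density $f_0$.

The following three bounds hold for $\Pp_0$. They remain true when each $\nu_m$ is
multiplied by a factor in $[1,2]$ and $G_0,G_1$ are left unchanged.
\begin{itemize}
\item The probability that some interval covers two given points at distance $r$
is at most $2\sum_{m>r}(m-r)\nu_m\le2\eta c_r$. Once these intervals are deleted,
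the past and the future are independent. Hence, for both $\mathbb X$ and $Z$,
\begin{equation}\label{eq:alphaZ}
\alpha_r\le6\eta c_r .
\end{equation}
\item Let $\varphi=\varphi^0$ and let $g$ be a Lipschitz function of $u$
observations. Since $\int\varphi^0=0$ and $\int|x-x_0||\varphi^0(x)|\,dx\le h^2$,
the oscillation of $\E(g\mid Z)$ is at most $u\eta\kappa h^2\Lip(g)$. By
conditional independence and \eqref{eq:alphaZ} for $Z$,
\begin{equation}\label{eq:lambdaZ}
\rho_r\le\lambda_r\le24\eta^3\kappa^2h^4c_r .
\end{equation}
\item On $V^2$, the density of $(X_i,X_j)$ is at most
$\sup_{x\in V}\E G_{Z_0}(x)^2\le2\beta^2+6\eta^3\kappa^2c_0$. So
Assumption~\ref{as:pair} holds if $\kappa^2c_0\le1$.
\end{itemize}

\step{Step 3: the second pair.} Choose the parameters as follows, with
$u=h\vee t$. In Model~A we take $\kappa=1$ if $a\ge1$ and $\kappa=t$ if $a<1$.
\begin{center}
\begin{tabular}{ccccc}
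\toprule
Model & $\varphi$ & $\kappa$ & $c_r$ for $r<M$ & $M$\\
\midrule
A & $\varphi^0$ & $1$ or $t$ & $\min(1,\kappa^{-2}h^{-4}r^{-a})$
  & $\lceil(\kappa th^4)^{-1/a}\rceil$\\[2pt]
B & $\varphi^+$ & $1/u$ & $\min(u^2,r^{-a})$ & $\lceil(ut)^{-1/a}\rceil$\\[2pt]
C & $\varphi^+$ & $1/h$ & $\min(h,r^{-a})$ & $\lceil(ht)^{-1/a}\rceil$\\[2pt]
E & $\varphi^+$ & $1/h$ & $h$ & $\lceil(\fd^{-1}\log(e/h))^{1/b}\rceil$\\
\bottomrule
\end{tabular}
\end{center}
By Step~2, the constraints of the model are met in each case. Put
$\Sigma=\sum_{r<M}c_r$, so that $\sum_mm^2\nu_m=\eta\Sigma$. By \eqref{eq:sigma},
$\kappa^2\Sigma/t^2\asymp N^\circ(h,t)$. In each case we also have
$\kappa c_{M-1}\ge t$. Hence $t\le\kappa$ and $\epsilon:=tM/(\kappa\Sigma)\le1$.

Let $\Pp_1$ be obtained by replacing $\nu_m$ with $\nu_m(1+\epsilon m/M)$. The
mean number of intervals covering a point increases by
$\eta\epsilon\Sigma/M=\eta t/\kappa$. The marginal density becomes
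$f_0+\delta\varphi$, where
\[
\delta=\eta\kappa e^{-\eta c_0}(1-e^{-\eta t/\kappa})\in[\eta^2t/(2e),\ \eta^2t].
\]
Thus $\Pp_1\in\cP(s)$. The divergence of a Poisson law of mean $\nu(1+x)$ from one
of mean $\nu$ is at most $\nu x^2$. There are $n+m-1$ intervals of length $m$ that
meet $\{1,\dots,n\}$. By the data processing inequality,
\[
\KL\le(n+M)\sum_m\nu_m\frac{\epsilon^2m^2}{M^2}
=\eta\frac{(n+M)t^2}{\kappa^2\Sigma}\le1+\frac{Cn}{N^\circ(h,t)},
\]
where we used $Mt^2/(\kappa^2\Sigma)=\epsilon t/\kappa\le1$.

\step{Step 4: the third pair.} In Models A, B and C, take $\varphi=\varphi^0$,
$\kappa=t$, $M=2n$ and $c_r=\pi$ for $r<2n$. By \eqref{eq:alphaZ} and
\eqref{eq:lambdaZ}, $\Pp_0$ belongs to the model. Let $\Pp_1$ be the law of an
independent sequence with density $G_1=f_0+\eta t(1-p)\varphi^0$. It belongs to
$\cP(s)$, and $\delta=\eta t(1-p)\ge\eta t/e$. There are $n+1$ intervals of length
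$2n$ that contain $\{1,\dots,n\}$, each with intensity $\eta\pi/(2n)$. Under
$\Pp_0$, one of them is present with probability at least
$1-e^{-\eta\pi/2}\ge\eta\pi/4$. On this event the sample has law $\Pp_1$. Hence
$\Pp_0\ge(\eta\pi/4)\Pp_1$ on $(X_1,\dots,X_n)$, which completes
\eqref{eq:three}.\qed

\end{document}
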